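\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\Sl}{\mathcal S}
\newcommand{\Hs}{\mathcal H}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\od}{\operatorname{od}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\mass}{\mathsf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}
\title{\textbf{The essential spectrum of curved quantum waveguides under a sharp condition on a single derivative of the curvature}}
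\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Dirichlet Laplacian in a tube of arbitrary bounded cross-section about an infinite curve in $\R^d$. Suppose that one derivative of the curvature, of any order, is integrable or is $O(1/|s|)$. We prove that there is no singular continuous spectrum, that eigenvalues can accumulate only at thresholds, and that the absolutely continuous part is unitarily equivalent to the Laplacian in the straight tube. The rate $1/|s|$ is optimal for every order: if it is multiplied by any function tending to infinity, singular continuous spectrum and dense embedded eigenvalues can occur. The positive result follows from a theorem on elliptic operators in straight tubes, which also covers twisted and helical tubes and strips on surfaces.
\end{abstract}

\section{Introduction}

An electron in a quantum wire is commonly described by the Dirichlet Laplacian in an infinite tube. Bending the tube creates bound states \cite{ES,DE,CDFK}. Transport, however, is governed by the essential spectrum, and one would like to know how much bending this part of the spectrum tolerates before its nature changes. In this paper we find the borderline in terms of the decay of the derivatives of the curvature.

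Let $p:\R\to\R^d$, $d\ge2$, be a unit-speed $C^2$ curve, let $e_2,\dots,e_d$ be a parallel orthonormal frame of its normal bundle, and write $\ddot p=k^\mu e_\mu$. We call $k(s)\in\R^{d-1}$ the curvature vector. For a bounded open connected set $\omega\subset\R^{d-1}$, put $a:=\sup_{u\in\omega}|u|$, $\Omega:=\R\times\omega$ and
\begin{equation}\label{tube}
\Gamma:=\mathscr L(\Omega),\qquad \mathscr L(s,u):=p(s)+u^\mu e_\mu(s).
\end{equation}
We make the usual assumptions that $a\|k\|_\infty<1$ and that $\mathscr L$ is injective. The Dirichlet eigenvalues $\nu_1<\nu_2\le\dots$ of $\omega$ form the set $\T$ of thresholds. For $d=2$ we have $\omega=(-a,a)$, and $k=\kappa$ is the signed curvature.

Krej\v{c}i\v{r}\'{\i}k and Tiedra de Aldecoa \cite{KT} used Mourre theory to prove statements (i)--(iv) below. For $d=2$ their hypotheses are
\begin{equation}\label{KT}
\kappa,\ \ddot\kappa\to0,\qquad \dot\kappa,\ \dddot\kappa=O(|s|^{-1-\vartheta})\quad\text{with }\vartheta>0 .
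\end{equation}
For $d\ge3$ they also impose conditions on the higher curvatures. We show that a condition on one derivative is enough, that its order is irrelevant, and that $\vartheta=0$ is allowed. We state the planar case here; Theorem~\ref{Thm.tubes} covers all dimensions and a larger class of curvatures.

\begin{Theorem}[$d=2$]\label{Thm}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item $\kappa^{(m)}(s)=O(|s|^{-1})$ for some $m\ge0$,
\item $\kappa^{(m)}\in L^1(\R)$ for some $m\ge1$.
\end{enumerate}
More generally, $\kappa$ may be a finite sum of bounded functions, each satisfying one of them. Then $H=-\Delta_{\rm D}^\Gamma$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\sigma_{\rm ess}(H)=[\nu_1,\infty)$,
\item[\rm(ii)] $\sigma_{\rm sc}(H)=\varnothing$,
\item[\rm(iii)] $\sigma_{\rm p}(H)\cup\T$ is closed and countable,
\item[\rm(iv)] the eigenvalues outside $\T$ have finite multiplicity and no accumulation point outside $\T$,
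\item[\rm(v)] the absolutely continuous part of $H$ is unitarily equivalent to $-\Delta_{\rm D}^\Omega$.
\end{itemize}
\end{Theorem}

No decay of $\kappa$ itself has to be assumed. The rate cannot be relaxed, even if it is imposed on all derivatives at once (see Theorem~\ref{Thm.sharp.d} for $d\ge3$).

\begin{Theorem}[$d=2$]\label{Thm.sharp}
Let $\beta>0$ be any function with $\beta(s)\to\infty$ as $s\to\infty$. There is a strip as above, with smooth curvature, such that
$$\kappa^{(m)}(s)=O\big(\beta(|s|)/|s|\big)\qquad\text{for every }m\ge0,$$
and for which {\rm(ii)}, {\rm(iii)} and {\rm(iv)} all fail.
\end{Theorem}

Thus, for each $m$ and each non-decreasing $\beta$, the condition $\kappa^{(m)}=O(\beta(|s|)/|s|)$ excludes singular continuous spectrum if and only if $\beta$ is bounded. Likewise, $L^1$ in condition~2 cannot be replaced by any $L^q$ with $q>1$.

Let us compare this with earlier work. Statement (ii) was obtained in \cite{DES} for $\kappa,\dot\kappa^2,\ddot\kappa=O(|s|^{-1-\vartheta})$. After \cite{KT}, Mourre theory was applied to short-range plus long-range perturbations of cylindrical ends \cite{RT}, to twisted tubes \cite{BKR}, and, with other conjugate operators, to curved tubes with singular potentials \cite{Martin}. Kalvin \cite{Kalvin} allows arbitrarily slow convergence to a cylinder, but requires dilation analyticity. For ordinary Schr\"odinger operators there are two relevant lines of results. Kiselev \cite{Kiselev} showed that $V=O(1/x)$ excludes singular continuous spectrum and that this rate is sharp. Behncke \cite{Behncke} and Stolz \cite{Stolz} treated oscillating potentials by repeated diagonalisation, under integrability conditions on higher derivatives. Theorem~\ref{Thm} joins these two lines. To our knowledge, condition~1 with $m\ge1$ has not been treated even for ordinary Schr\"odinger operators.

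As an example, take a curve whose tangent angle is a small multiple of $\sin\langle s\rangle^{1-\alpha}$, where $0<\alpha<1$ and $\langle s\rangle:=(1+s^2)^{1/2}$. Its curvature decays only like $|s|^{-\alpha}$. For $\alpha\le1/2$ it is neither square integrable nor of bounded variation. Since $\kappa^{(m)}=O(|s|^{-(m+1)\alpha})$, Theorem~\ref{Thm} applies for every $\alpha$. It still applies if a small term of Wigner--von Neumann type is added to~$\kappa$.

The proof does not use a conjugate operator. We reduce the equation at each end of the tube to a finite system, by a linear version of the centre manifold reduction for elliptic problems \cite{Mielke}. Repeated diagonalisation then separates the right-moving from the left-moving waves. Individual modes are never separated, so degenerate and crossing modes cause no difficulty. The resonant energies are counted by almost orthogonality, an idea of Kiselev, Last and Simon \cite{KLS}. We use it on dyadic intervals (cf.~\cite{Remling}), in the form of a Hal\'asz--Montgomery argument \cite{Mont}. Finally, a resolvent bound in the spirit of \cite{JL} and a variant of Kiselev's multiscale argument show that the singular spectrum is locally finite off the thresholds.

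The counterexample follows Kiselev's strategy of splitting eigenvalues \cite{Kiselev}, together with that of Naboko \cite{Naboko} and Simon \cite{Simon} for dense eigenvalues. Their scalar constructions do not apply directly, because to first order curvature does not reflect any transverse mode into itself. We use two modes and treat their amplitudes as a control system on the symplectic group.

Section~\ref{Sec.straight} deals with general operators in straight tubes, and its outcome is Theorem~\ref{Thm.main}. Section~\ref{Sec.tubes} applies it to curved tubes, Section~\ref{Sec.sharp} contains the counterexample, and Section~\ref{Sec.strips} concerns strips on surfaces.

Repeated tensor indices are summed, Latin ones over $1,\dots,d$ and Greek ones over $2,\dots,d$, with $x^1=s$. A comma denotes a partial derivative. Inner products are antilinear in the first entry, $\sigma_{\rm p}$ is the set of eigenvalues, and $C$ denotes positive constants which may change from line to line.

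\section{Schr\"odinger-type operators in straight tubes}\label{Sec.straight}

\subsection{Preliminaries}

Put $\Omega_t:=(t-1,t+1)\times\omega$. For a bounded measurable function $f$ on $\Omega$, with values in a finite-dimensional space, define
$$\osc_mf(t):=\inf_P\|f-P\|_{L^\infty(\Omega_t)} ,$$
where $P$ runs over the polynomials in $s$ of degree less than $m$ with coefficients in $L^\infty(\omega)$. For $m=0$ this means $P=0$.

\begin{Definition}
A function $\rho\ge0$ on $\R$ is \emph{admissible} if $\rho\le\rho_1+\rho_2$, where $\rho_1,\rho_2\ge0$ and
\begin{equation}\label{admissible}
\rho_1\in L^1(\R),\qquad \int_{-T}^T\langle s\rangle\rho_2(s)^2\,ds=O(\log T)\quad(T\to\infty).
\end{equation}
A bounded function $f$ belongs to the class $\Sl$ if $\osc_mf$ is admissible for some $m$.
\end{Definition}

We may take $\rho_1,\rho_2$ even and $\rho_1>0$. H\"older's inequality on dyadic intervals gives $\rho_2\in L^q$ for $1<q\le2$. Both conditions in \eqref{admissible} are preserved by convolution with $\e^{-\gamma|\cdot|}$, $\gamma>0$; for the second, use the Cauchy--Schwarz inequality and $\langle s\rangle\le2\langle t\rangle\langle s-t\rangle$.

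Since $\osc_m$ is a seminorm which decreases with $m$, the class $\Sl$ is a vector space. By Taylor's formula it contains every bounded $f$ for which some $\partial_s^mf$, $m\ge1$, has an admissible majorant. It also contains every bounded $f=O(1/|s|)$. In particular, the curvatures in Theorem~\ref{Thm} belong to $\Sl$.

Our coefficients form a triple $c=(G,V,w)$ of real bounded measurable functions on $\Omega$, where $G$ is a symmetric $d\times d$ matrix.

\begin{Assumption}\label{Ass}\
\begin{enumerate}
\item $G\ge C^{-1}1$ and $w\ge C^{-1}$.
\item $c(s,\cdot)\to c_\pm$ in $L^\infty(\omega)$ as $s\to\pm\infty$, for some $c_\pm=(G_\pm,V_\pm,w_\pm)$.
\item $c\in\Sl$.
\end{enumerate}
\end{Assumption}

Let $H$ be the self-adjoint operator in $L^2(\Omega,w\,dx)$ associated with the form
$$Q(\psi):=\int_\Omega\big(G^{ij}\,\overline{\psi_{,i}}\,\psi_{,j}+V|\psi|^2\big)\,dx,\qquad\psi\in\Hs^1_0(\Omega).$$
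We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of this space. The operators of \cite[Thm.~2.16]{KT} satisfy Assumption~\ref{Ass} with $w=1$, $c_\pm=(1,0,1)$ and $m=1$.

We shall work with
$$L(c,z):=-\partial_iG^{ij}\partial_j+V-zw,\qquad X_\gamma:=\e^{\gamma\langle s\rangle}\Hs^1_0(\Omega),\qquad Y_\gamma:=\e^{\gamma\langle s\rangle}\Hs^{-1}(\Omega).$$
The space $Y_\gamma$ is the antidual of $X_{-\gamma}$ for the unweighted pairing $\langle\cdot,\cdot\rangle$. The operator $L(b,z)$ is linear in the triple $b$, and for $z,\gamma,\gamma'$ in bounded sets
\begin{equation}\label{Lbound}
\|L(b,z)\|_{X_\gamma\to Y_{\gamma+\gamma'}}\le C\|\e^{-\gamma'|s|}b\|_\infty .
\end{equation}

For a smooth real function $\zeta(s)$ whose derivative has compact support, define the \emph{flux}
$$[\varphi,\psi]_\zeta:=i\langle\varphi,(L\zeta-\zeta L)\psi\rangle=-i\int_\Omega\dot\zeta\,G^{1j}\big(\overline\varphi\,\psi_{,j}-\overline{\varphi_{,j}}\,\psi\big)\,dx .$$
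If $\zeta$ itself has compact support, then
\begin{equation}\label{Green}
[\varphi,\psi]_\zeta=i\langle L(c,\bar z)\varphi,\zeta\psi\rangle-i\langle\zeta\varphi,L(c,z)\psi\rangle .
\end{equation}
So if $L(c,\bar z)\varphi=L(c,z)\psi=0$, the flux is the same for all $\zeta$ going from $0$ at $-\infty$ to $1$ at $+\infty$. We fix one such function $\theta$, with $\theta=0$ for $s\le1/2$ and $\theta=1$ for $s\ge1$.

\begin{Lemma}\label{Lem.smooth}
Let $f\in\Sl$. There are an integer $M\ge2$ and a mollification $\tilde f$ of $f$ in the variable $s$ with the following property. For every $\eta>0$ there is an even continuous admissible function $\rho>0$, vanishing at infinity, such that
\begin{equation}\label{symbol}
\rho(s+t)\le\e^{\eta|t|}\rho(s),\qquad|f-\tilde f|\le C\rho,\qquad|\partial_s^j\tilde f|\le C\rho^{j/M}\quad(1\le j\le M).
\end{equation}
Moreover, $\Psi(f,u)\in\Sl$ for every smooth function $\Psi$.
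\end{Lemma}

\begin{proof}
Let $\osc_mf\le\rho_1+\rho_2$ with $m\ge1$, and put $M:=m+1$. Let $\tilde f$ be the convolution of $f$ with a function in $C_0^\infty((-\frac12,\frac12))$ which reproduces the polynomials of degree less than $m$. On $|s-t|<1/2$, the functions $f-\tilde f$, $\partial_s^m\tilde f$ and $\partial_s^M\tilde f$ are bounded by $C\osc_mf(t)$. Averaging in $t$, we see that they are bounded by $Cr(s)$, where $r:=\e^{-\eta|\cdot|/2}*(\rho_1+\rho_2)$.

The function $r$ is admissible and lies in $L^{M/m}$. Hence its Hardy--Littlewood maximal function $r^*$ lies in $L^{M/m}$. On $[s-\delta,s+\delta]$, the Taylor polynomial of $\tilde f$ at $s$ of degree $m-1$ is bounded by $C(1+\delta^mr^*(s))$. Therefore $|\partial_s^j\tilde f|\le C\delta^{-j}(1+\delta^mr^*(s))$ for $j\le m$. The choice $\delta=r^*(s)^{-1/m}$ gives the interpolation inequality $|\partial^j_s\tilde f|\le C(r^*)^{j/m}$, cf.~\cite{MS}.

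Thus $\rho:=r+(r^*)^{M/m}$ is admissible and satisfies \eqref{symbol}. It vanishes at infinity by the first inequality in \eqref{symbol}, because $\rho\in L^1+L^2$. Finally, $\Psi(f,u)-\Psi(\tilde f,u)$ and $\partial_s^M\Psi(\tilde f,u)$ are $O(\rho)$ by the chain rule, so $\osc_M\Psi(f,u)\le C\rho$.
\end{proof}

\subsection{Localisation of the essential spectrum}

The Fourier transform in $s$ decomposes the operator with coefficients $c_+$ into fibres. These act in $L^2(\omega,w_+du)$ and have the forms
$$q_\xi(\chi):=\int_\omega\big(\langle D_\xi\chi,G_+D_\xi\chi\rangle+V_+|\chi|^2\big)\,du,\qquad D_\xi\chi:=(i\xi\chi,\nabla\chi),\quad\chi\in\Hs_0^1(\omega).$$
The forms are polynomial in $\xi\in\R$, so the fibres constitute a self-adjoint holomorphic family of type (B) with compact resolvent. By Rellich's theorem \cite[Chap.~VII, Thm.~3.9 and Rem.~4.22]{Kato}, the eigenvalues $\lambda_n(\xi)$ and an orthonormal eigenbasis $\chi_n(\xi)$ can be chosen real-analytic on $\R$. As in \cite{BKR}, we put
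$$\T_+:=\big\{E:\ \lambda_n(\xi)=\lambda_{n'}(\xi)=E\ \text{ and }\ \lambda_n'(\xi)\lambda_{n'}'(\xi)\le0\ \text{ for some }\xi,n,n'\big\},$$
where $n=n'$ is allowed. Define $\T_-$ in the same way from $c_-$, and let $\T:=\T_+\cup\T_-$. If $c_\pm=(1,0,1)$, then $\lambda_n(\xi)=\xi^2+\nu_n$ and $\T=\{\nu_n\}$.

\begin{Proposition}\label{Prop.ess}
The set $\T$ is locally finite, and $\sigma_{\rm ess}(H)=[\min\T,\infty)$.
\end{Proposition}

\begin{proof}
Ellipticity and the Feynman--Hellmann formula give, uniformly in $n$,
$$\lambda_n\ge C^{-1}\xi^2-C,\qquad|\lambda_n'|\le C(\lambda_n+C)^{1/2}.$$
So $\lambda_n(\xi)\le E$ implies bounds on $\xi$ and on $\lambda_n(0)$, which leaves finitely many $n$. On a compact set, a branch has finitely many critical points and two non-identical branches cross finitely often. Hence $\T$ is locally finite. The number $\lambda_*:=\min\T$ is the least value taken by the branches of the two ends.

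Let $E\ge\lambda_*$. At one of the ends, the limiting equation has a solution $\e^{i\xi s}\chi_n(\xi)$. Cutting it off on long and distant intervals gives functions $\psi$ for which $\|L(c,E)\psi\|_{\Hs^{-1}}/\|\psi\|$ is arbitrarily small. Thus $[\lambda_*,\infty)\subset\sigma(H)$.

Conversely, let $\delta>0$. If $\psi$ is supported in $|s|>R$ with $R$ large, then $Q(\psi)\ge(\lambda_*-\delta)\|\psi\|^2$. By the IMS localisation formula, for all $\psi\in\Hs^1_0(\Omega)$,
$$Q(\psi)\ge(\lambda_*-\delta)\|\psi\|^2-C\int_{|s|<2R}|\psi|^2 .$$
The last term is a compact form on $\Hs^1_0(\Omega)$, so $\inf\sigma_{\rm ess}(H)\ge\lambda_*-\delta$.
\end{proof}

\subsection{Nature of the essential spectrum}

Fix $E_0\in\R\setminus\T$. We describe the constructions for the right end of the tube. Those for the left end follow by the reflection $s\mapsto-s$.

\subsubsection{Propagating solutions}\label{Sec.prop}

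Each $\lambda_n$ tends to $+\infty$ in both directions. So the solutions $(n,\xi)$ of $\lambda_n(\xi)=E_0$ consist of $N\ge0$ pairs with $\lambda_n'(\xi)>0$, which we list first, and $N$ pairs with $\lambda'_n(\xi)<0$. They extend to holomorphic solutions $\xi_\alpha(z)$ of $\lambda_{n_\alpha}(\xi)=z$, for $z$ near $E_0$. Put
$$\varphi_\alpha(z):=\big(\pm\lambda'_{n_\alpha}(\xi_\alpha)\big)^{-1/2}\e^{i\xi_\alpha s}\chi_{n_\alpha}(\xi_\alpha),\qquad\Xi(z):=\diag(\xi_\alpha(z)),\qquad\Sigma:=\diag(1_N,-1_N),$$
where the sign is that of the slope. For real $E$ near $E_0$,
\begin{equation}\label{modes}
[\varphi_\alpha(E),\varphi_{\alpha'}(E)]_\theta=\Sigma_{\alpha\alpha'},\qquad\Sigma\,\Xi'(E)>0,
\end{equation}
the flux being computed with $c_+$. Indeed, if $\xi_\alpha\ne\xi_{\alpha'}$, the flux vanishes because it is invariant under translations of $\theta$. If $\xi_\alpha=\xi_{\alpha'}$, it is a matrix element of $\partial_\xi q_\xi$, and the Feynman--Hellmann formula applies. Since $E_0\notin\T$, the two $N\times N$ blocks of $\Xi(E_0)$ have disjoint spectra.

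\begin{Lemma}\label{Lem.model}
There is $\eta_0>0$ such that, for $0<\gamma\le\eta_0$, the operator $L(c_+,E_0):X_\gamma\to Y_\gamma$ is onto and its kernel is spanned by the $\varphi_\alpha(E_0)$.
\end{Lemma}

\begin{proof}
Consider the pencil $q_\xi-E_0w_+:\Hs^1_0(\omega)\to\Hs^{-1}(\omega)$. For $|\Im\xi|\le1$ and large $|\Re\xi|$, it is uniformly coercive in the norm $(|\xi|^2\|\chi\|^2+\|\nabla\chi\|^2)^{1/2}$. By the analytic Fredholm theorem its inverse is meromorphic. In a thin strip $|\Im\xi|\le\eta_0$ the only poles are the $\xi_\alpha(E_0)$. They are simple, because the slopes are non-zero and so the inverse is $O(|\xi-\xi_\alpha|^{-1})$ for real $\xi$. The residues therefore map into the kernels of the pencil.

By Plancherel's theorem, $L=L(c_+,E_0)$ has inverses $R_\pm:\e^{\pm\gamma s}\Hs^{-1}\to\e^{\pm\gamma s}\Hs^1_0$. The sum of their domains is $Y_\gamma$, so $L$ is onto. If $\psi\in X_\gamma$ and $L\psi=0$, then $g:=L\theta\psi$ has bounded support, $\theta\psi=R_+g$ and $(1-\theta)\psi=-R_-g$. By the residue theorem, $\psi=(R_+-R_-)g$ is a combination of the $\varphi_\alpha(E_0)$.
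\end{proof}

Apply Lemma~\ref{Lem.smooth} to $f=c$ with $\eta:=\eta_0/(M+2)$, where $\eta_0$ is valid for both ends. Let $\ell_z\psi:=(\int f_\alpha\psi)_{\alpha=1}^{2N}$. Here the $f_\alpha$ lie in a fixed finite-dimensional subspace of $C_0^\infty(\Omega_0)$, depend holomorphically on $z$, and are chosen so that $\ell_z$ maps the $\varphi_\alpha(z)$ to the standard basis of $\C^{2N}$. By Lemma~\ref{Lem.model} and a Neumann series, there is $\delta_0>0$ such that
$$\mathcal L(b,z):=(L(b,z),\ell_z):X_\gamma\to Y_\gamma\times\C^{2N},\qquad\gamma=\eta,2\eta,\dots,(M+2)\eta,$$
has a uniformly bounded inverse whenever $\|b-c_+\|_\infty\le\delta_0$ and $|z-E_0|\le\delta_0$. The inverses for different $\gamma$ agree on common domains. The map
$$S(b,z)y:=\mathcal L(b,z)^{-1}(0,y)$$
is holomorphic in $z$ and parametrises the kernel of $L(b,z)$ in $X_\eta$. The resolvent identity and \eqref{Lbound} give
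\begin{equation}\label{memory}
\|S(b,z)-S(b',z)\|_{\C^{2N}\to X_{(j+1)\eta}}\le C\|\e^{-j\eta|s|}(b-b')\|_\infty,\qquad0\le j\le M+1 .
\end{equation}
The only property of the normalisation used so far is that $\ell_{E_0}$ is injective on the span of the $\varphi_\alpha(E_0)$.

Choose $R_0$ so large that
$$b:=c_++\theta(s/R_0)(c-c_+),\qquad\tilde b:=c_++\theta(s/R_0)(\tilde c-c_+)$$
are within $\delta_0$ of $c_+$. Then $b=c$ for $s\ge R_0$, and the pair $b,\tilde b$ satisfies \eqref{symbol}. Let $Z_+(z)$ be the kernel of $L(b,z)$ in $X_\eta$.

\subsubsection{The normal form}

\begin{Proposition}\label{Prop.normal}
There are a compact interval $I$ centred at $E_0$ and a number $t_0=2^{j_0}$ with the following properties. For $E\in I$, the flux is non-degenerate on $Z_+(E)$. For $t\ge t_0$ there are linear isomorphisms $Z_+(E)\ni\varphi\mapsto v(t)\in\C^{2N}$ such that $\|\varphi\|_{\Hs^1(\Omega_t)}\le C|v(t)|$ and
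\begin{equation}\label{normal}
\dot v=\begin{pmatrix}iK_1&R\\R^*&-iK_2\end{pmatrix}v .
\end{equation}
The matrices $K_1(t,E)$ and $K_2(t,E)$ are Hermitian, and
\begin{equation}\label{normal.est}
C^{-1}\le\partial_EK_i\le C,\qquad|\partial_E^2K_i|\le C,\qquad|R|+|\partial_ER|\le C\rho(t).
\end{equation}
\end{Proposition}

\begin{proof}
All estimates are uniform for $z$ in a small complex disc about $E_0$ and for large $t$. We write $A^\sharp(z):=A(\bar z)^*$.

\emph{Step 1: a finite system.} Let $b_t:=b(\cdot+t)$. For $\varphi\in Z_+(z)$ put $y(t):=\ell_z\varphi(\cdot+t)$. Then $\varphi(\cdot+t)=S(b_t,z)y(t)$. So $\varphi\mapsto y(t)$ is an isomorphism, and $\|\varphi\|_{\Hs^1(\Omega_t)}\le C|y(t)|$. The function $y$ is smooth and satisfies
$$\dot y=A(t,z)y,\qquad A(t,z)y:=-\Big(\int f_{\alpha,1}\,S(b_t,z)y\Big)_{\alpha=1}^{2N}.$$
Define $J(t,z)=J^\sharp(t,z)$ by
$$\langle y,Jy'\rangle:=[S(b_t,\bar z)y,S(b_t,z)y']_\theta,$$
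the flux being computed with $b_t$. Conservation of flux shows that $J$ is smooth in $t$ and
\begin{equation}\label{Jdot}
\dot J=-A^\sharp J-JA .
\end{equation}
By \eqref{memory} with $j=1$ and by \eqref{modes}, we have $A\to i\Xi$ and $J\to\Sigma$ as $t\to\infty$. In particular the flux is non-degenerate.

\emph{Step 2: derivatives.} Define $\tilde A,\tilde J$ in the same way from $\tilde b$. They satisfy \eqref{Jdot} and have the same limits. We claim that
\begin{equation}\label{AJ}
|A-\tilde A|+|J-\tilde J|\le C\rho,\qquad|\partial_t^j\tilde A|+|\partial_t^j\tilde J|\le C\rho^{j/M}\quad(1\le j\le M).
\end{equation}
The first bound follows from \eqref{memory}, since $|b_t-\tilde b_t|\le C\rho(t)\e^{\eta|s|}$. For the second, $\partial_t^jS(\tilde b_t,z)$ is a linear combination of products
$$\mathcal L^{-1}L(\partial_s^{j_1}\tilde b_t,z)\cdots\mathcal L^{-1}L(\partial_s^{j_r}\tilde b_t,z)\,S(\tilde b_t,z),\qquad j_i\ge1,\quad j_1+\dots+j_r=j,$$
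where $\mathcal L^{-1}g$ stands for $\mathcal L(\tilde b_t,z)^{-1}(g,0)$. By \eqref{Lbound} and \eqref{symbol}, the $i$th factor maps $X_\gamma$ to $X_{\gamma+\eta}$ with norm at most $C\rho(t)^{j_i/M}$. So the product has norm $O(\rho^{j/M})$ as a map into $X_{(M+1)\eta}$, and \eqref{AJ} follows.

\emph{Step 3: normalising the flux.} The matrix $P:=(\Sigma J)^{1/2}$ tends to $1$. It satisfies $P^\sharp=\Sigma P\Sigma$, and hence $P^\sharp\Sigma P=J$. The vector $Py$ solves the system with matrix $B:=\dot PP^{-1}+PAP^{-1}$. For real $z$ this system preserves the form $\Sigma$, that is, $B\in\mathfrak u(N,N)$.

By \eqref{Jdot}, $B$ is a fixed holomorphic function of $(A,A^\sharp,J)$, and $B\to i\Xi$. Define $\tilde B$ likewise. Then \eqref{AJ} gives $|B-\tilde B|\le C\rho$ and $|\partial_t^j\tilde B|\le C\rho^{j/M}$ for $j\le M$.

\emph{Step 4: block diagonalisation.} Let $\od$ denote the block off-diagonal part of a matrix. The map $\Theta\mapsto[i\Xi(E_0),\Theta]$ is invertible on off-diagonal matrices. By the implicit function theorem, for $B$ near $i\Xi(E_0)$ there is a unique small off-diagonal $\Theta(B)$ such that
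$$\od(\e^{-\Theta}B\e^\Theta)=0,$$
and it is holomorphic in $B$. By uniqueness, $\Theta$ commutes with the involution $B\mapsto-\Sigma B^*\Sigma$, so it preserves $\mathfrak u(N,N)$. It also vanishes when $\od B=0$. Hence $\Theta(B)$ is a linear function of $\od B$ with coefficients holomorphic in $B$.

Put $B_0:=\tilde B$, $U_n:=\e^{\Theta(B_n)}$ and $B_{n+1}:=U_n^{-1}B_nU_n-U_n^{-1}\dot U_n$. We claim that, for $n\le M$, we have $B_n\to i\Xi$ and
$$|\partial_t^jB_n|\le C\rho^{j/M},\qquad|\partial_t^j\od B_n|\le C\rho^{(j+n)/M}\qquad(0\le j\le M-n).$$
This holds for $n=0$. If it holds for some $n<M$, then $\Theta(B_n)\to0$ and $\partial_t^j\Theta(B_n)=O(\rho^{(j+n)/M})$ for $j\le M-n$. Therefore
$$\partial_t^j(U_n^{-1}\dot U_n)=O(\rho^{(j+n+1)/M})\qquad(j\le M-n-1).$$
Only this term contributes to $\od B_{n+1}$, so the claim holds for $n+1$.

Now let $U:=U_0\cdots U_{M-1}$ and $v:=U^{-1}Py$. The matrix of the system for $v$ is $B_M+U^{-1}(B-\tilde B)U$. It is holomorphic in $z$, it tends to $i\Xi(z)$, and its off-diagonal part is $O(\rho)$. For real $z$ it lies in $\mathfrak u(N,N)$, which gives the form \eqref{normal}. Cauchy's estimates and \eqref{modes} yield \eqref{normal.est}, for $I$ small and $t_0$ large.
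\end{proof}

\subsubsection{Resonant energies}

Write $\rho\le\rho_1+\rho_2$ as in \eqref{admissible}, and split $R=R_1+R_2$ with $R_i:=R\rho_i/(\rho_1+\rho_2)$. For $j\ge j_0$ put
$$I_j:=[2^j,2^{j+1}],\qquad l_j:=\int_{I_j}\rho_1,\qquad a_j:=\Big(1+2^j\int_{I_j}\rho_2^2\Big)^{1/2}.$$
Then
\begin{equation}\label{aj}
\sum_jl_j<\infty,\qquad\sum_{j\le n}a_j^2\le Cn,\qquad\int_{I_j}\rho_2\le a_j .
\end{equation}

Let $W_1,W_2$ be the unitary solutions of $\dot W_1=iK_1W_1$ and $\dot W_2=-iK_2W_2$ which equal $1$ at $t_0$. Let $\Pi(t,t';E)$ be the propagator of \eqref{normal}. Using the Hilbert--Schmidt norm in the first formula, define
$$\Phi_j(E):=\max_{t\in I_j}\Big|\int_{2^j}^tW_1^*R_2W_2\Big|,\qquad\tau_j(E):=\max_{t\in I_j}\log\|\Pi(t,2^j;E)\| .$$
Both functions are continuous and non-negative.

\begin{Lemma}\label{Lem.large}
Uniformly in $j\ge j_0$, $E\in I$ and $\gamma\in(0,1]$, the following hold.
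\begin{itemize}
\item[\rm(i)] $\Phi_j\le Ca_j$ and $\tau_j\le C(l_j+a_j\Phi_j)$.
\item[\rm(ii)] A $2^{-j}$-separated subset of $\{E\in I:\Phi_j(E)>\gamma a_j\}$ has at most $C\gamma^{-6}$ points.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The bounds $\Phi_j\le Ca_j$ and $\tau_j\le C(l_j+a_j)$ are immediate, so we may assume $\Phi_j\le1/2$. Conjugation by $\diag(W_1,W_2)$ turns \eqref{normal} into a system with matrix $\mathcal R_1+\mathcal R_2$, where $\mathcal R_i$ is the Hermitian off-diagonal matrix with upper block $W_1^*R_iW_2$. Put $F(t):=\int_{2^j}^t\mathcal R_2$, so that $\|F\|\le\Phi_j$. Writing the solution as $(1+F)x$, we obtain
$$(1+F)\dot x=\big(\mathcal R_1(1+F)+\mathcal R_2F\big)x .$$
Gronwall's inequality gives the claim.

(ii) On the Hilbert space of $N\times N$ matrices define $\mathcal UY:=W_1YW_2^*$ and $\mathcal KY:=K_1Y+YK_2$. Then $\mathcal U$ is unitary, $\dot{\mathcal U}=i\mathcal K\mathcal U$, and $\partial_E\mathcal K\ge C^{-1}$. Let $T:=2^j$ and $\delta:=\gamma^2/C_1$, where $C_1$ is a large constant.

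Suppose first that $E_1,\dots,E_n$ satisfy $\Phi_j(E_i)>\gamma a_j$, lie in an interval of length $\delta$, and are $(\delta T)^{-1}$-separated. Choose $t_i\in I_j$ and unit matrices $Y_i$ such that the functions $g_i:=1_{[T,t_i]}\,\mathcal U(\cdot,E_i)Y_i$ satisfy
$$\int\langle g_i,R_2(\cdot,E_i)\rangle>\gamma a_j.$$
Replacing $R_2(\cdot,E_i)$ by $R_2(\cdot,E_1)$ changes this integral by at most $C\delta a_j\le\gamma a_j/2$. Since $\|R_2\|_{L^2(I_j)}\le Ca_jT^{-1/2}$, summation over $i$ gives
\begin{equation}\label{Halasz}
n^2\gamma^2\,T\le C\int\Big|\sum_ig_i\Big|^2\le C\sum_{i,i'}\int\langle g_i,\mathcal Dg_{i'}\rangle,\qquad\mathcal D(t):=\partial_E\mathcal K(t,E_1).
\end{equation}
For $i\ne i'$, on the interval $[T,\min\{t_i,t_{i'}\}]$ we have
$$\frac d{dt}\langle g_i,g_{i'}\rangle=\sqrt{-1}\,(E_{i'}-E_i)\big(\langle g_i,\mathcal Dg_{i'}\rangle+O(\delta)\big).$$
So each off-diagonal term in \eqref{Halasz} has modulus at most $2/|E_i-E_{i'}|+C\delta T\le C\delta T$. It follows that $n^2\gamma^2\le C(n+n^2\delta)$, and hence $n\le C\gamma^{-2}$ if $C_1$ is large.

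A $T^{-1}$-separated set splits into $O(\delta^{-2})$ families of this kind: cut $I$ into intervals of length at most $\delta$, and in each of them take every $\lceil1/\delta\rceil$th point.
\end{proof}

From now on, $I$ and $j_0$ are common to the two ends, and $\Phi_j,\tau_j$ denote the larger of the values for the two ends. An end with $N=0$ contributes zero. Lemma~\ref{Lem.large} remains valid. We set
$$\Lambda_n(E):=\sum_{j_0\le j<n}\tau_j(E),\qquad\mathcal F:=\Big\{E\in I:\ \liminf_{n\to\infty}\frac{\Lambda_n(E)}n\ge\frac14\Big\}.$$

\begin{Lemma}\label{Lem.finite}
The set $\mathcal F$ is finite.
\end{Lemma}

\begin{proof}
Distinct points $E_1,\dots,E_r$ of $\mathcal F$ are $2^{-j}$-separated for large $j$. For such $j$, Lemma~\ref{Lem.large} gives
$$\sum_i\tau_j(E_i)\le Crl_j+Ca_j^2(r\gamma+\gamma^{-6}).$$
Sum over $j<n$, divide by $n$, and use \eqref{aj}. This gives $r/4\le C(r\gamma+\gamma^{-6})$. A small fixed $\gamma$ yields a bound on $r$.
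\end{proof}

\subsubsection{A resolvent estimate}

Put $\theta_\pm(s):=\theta(\pm s/4R_0)$. Let $\mathcal E$ be the set of those $E\in I$ for which $L(c,E)$ has a non-trivial kernel in $X_{-\eta}$.

\begin{Lemma}\label{Lem.apriori}
For $E\in I$ the following hold.
\begin{itemize}
\item[\rm(i)] For $\gamma=\pm\eta$ and $\psi\in X_\gamma$,
$$\|\psi\|_{X_\gamma}\le C\big(\|L(c,E)\psi\|_{Y_\gamma}+\|\psi\|_{L^2(|s|<5R_0)}\big).$$
\item[\rm(ii)] The kernel $\mathcal N(E)$ of $L(c,E)$ in $X_\eta$ is finite-dimensional, and $\mathcal E$ is finite.
\item[\rm(iii)] Let $\psi\in X_\eta$ solve $L(c,E)\psi=0$ for $s>R_0$. If $[\varphi,\psi]_{\theta_+}=0$ for all $\varphi\in Z_+(E)$, then $\theta_+\psi\in X_{-\eta}$. The same holds at the left end.
\end{itemize}
\end{Lemma}

\begin{proof}
The operator $L(b,E):X_\eta\to Y_\eta$ has a uniformly bounded right inverse. So its adjoint $L(b,E):X_{-\eta}\to Y_{-\eta}$ is uniformly bounded below, and the range of the adjoint is the annihilator of $Z_+(E)$.

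(i) Apply this lower bound (if $\gamma=-\eta$), or the invertibility of $\mathcal L(b,E)$ (if $\gamma=\eta$), to $\theta_+\psi$. Do the same at the left end. The commutator terms and $(1-\theta_+-\theta_-)\psi$ are controlled by $\|\psi\|_{\Hs^1(|s|<4R_0)}$. By Caccioppoli's inequality, this is bounded by the right-hand side of (i).

(ii) The first claim follows from (i) and Rellich's compactness theorem. By (i), the $L^2$-normalised eigenfunctions in $X_{-\eta}$ with eigenvalues in $I$ are bounded in $X_{-\eta}$, hence precompact in $L^2$. Those with different eigenvalues are orthogonal, so $\mathcal E$ is finite.

(iii) The distribution $L(b,E)\theta_+\psi$ has bounded support and annihilates $Z_+(E)$. It therefore equals $L(b,E)\psi_0$ for some $\psi_0\in X_{-\eta}$, and $\theta_+\psi-\psi_0\in Z_+(E)$. Moving the cut-off to $-\infty$ shows that this element has zero flux against $Z_+(E)$. By non-degeneracy it vanishes.
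\end{proof}

\begin{Proposition}\label{Prop.res}
Let $I'\subset I\setminus\mathcal E$ be compact and $f\in C_0^\infty(\Omega)$. Then, for large $n$ and all $E\in I'$,
$$\|(H-E\mp i2^{-n})^{-1}f\|_{X_\eta}\le C\e^{2\Lambda_n(E)} .$$
\end{Proposition}

\begin{proof}
For $E\in I'$ and $\psi\in X_\eta$ we have
\begin{equation}\label{apriori}
\|\psi\|_{X_\eta}\le C\Big(\|L(c,E)\psi\|_{Y_\eta}+\sum_\pm\sup_\varphi\big|[\varphi,\psi]_{\theta_\pm}\big|\Big),
\end{equation}
where $\varphi$ runs over the solutions $S(b,E)y$, $|y|=1$, of the corresponding end. Otherwise there would be $E_i\to E\in I'$ and unit vectors $\psi_i$ for which the bracket tends to zero. By Lemma~\ref{Lem.apriori}(i), a weak limit of the $\psi_i$ is a non-zero element of $\mathcal N(E)$, and its fluxes vanish. By Lemma~\ref{Lem.apriori}(iii) this gives $E\in\mathcal E$, a contradiction.

Let $\eps:=2^{-n}$, $\psi:=(H-E\mp i\eps)^{-1}f$ and $F:=(f,\psi)$. Then $L(c,E)\psi=w(f\pm i\eps\psi)$ is bounded in $L^2$, uniformly in $E$ and $n$. Moreover $\eps\|\psi\|^2=|\Im F|$, so
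\begin{equation}\label{H1}
\eps\|\psi\|_{\Hs^1}^2\le C(|\Im F|+\eps).
\end{equation}
By Proposition~\ref{Prop.normal}, the solutions $\varphi$ of the right end satisfy
$$\eps\|\varphi\|^2_{\Hs^1(0<s<1/\eps)}\le C\e^{2\Lambda_n}.$$
Using \eqref{Green} with $\zeta=\theta_+-\theta(\eps\,\cdot)$, we obtain
$$\big|[\varphi,\psi]_{\theta_+}\big|\le C+C\eps\|\varphi\|_{\Hs^1(0<s<1/\eps)}\|\psi\|_{\Hs^1}\le C\e^{\Lambda_n}(1+|F|)^{1/2}.$$
The left end is treated in the same way. Since $|F|\le C\|\psi\|_{X_\eta}$, inequality \eqref{apriori} becomes $\|\psi\|_{X_\eta}\le C\e^{\Lambda_n}(1+\|\psi\|_{X_\eta})^{1/2}$, and the claim follows.
\end{proof}

\subsubsection{The main result}

\begin{Theorem}\label{Thm.main}
Under Assumption~\ref{Ass},
\begin{itemize}
\item[\rm(i)] $\sigma_{\rm ess}(H)=[\min\T,\infty)$,
\item[\rm(ii)] $\sigma_{\rm sc}(H)=\varnothing$,
\item[\rm(iii)] $\sigma_{\rm p}(H)\cup\T$ is closed and countable,
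\item[\rm(iv)] the eigenvalues outside $\T$ have finite multiplicity and no accumulation point outside $\T$,
\item[\rm(v)] if $c_+=c_-$, the absolutely continuous part of $H$ is unitarily equivalent to the operator with coefficients $c_+$.
\end{itemize}
\end{Theorem}

\begin{proof}
Statement (i) is Proposition~\ref{Prop.ess}.

(ii)--(iv) Let $f$ and $I'$ be as in Proposition~\ref{Prop.res}, and let $\mu$ be the spectral measure of $f$. Put $F(z):=(f,(H-z)^{-1}f)$. For $E\in I'$ and large $n$,
\begin{equation}\label{measure}
\mu\big([E-2^{-n},E+2^{-n}]\big)\le2^{1-n}\Im F(E+i2^{-n})\le C2^{-n}\e^{2\Lambda_n(E)}.
\end{equation}
Call an index $n$ \emph{resonant} for $E$ if $E\in\mathcal B_n:=\{\Phi_n>n^{-3}a_n\}$. By Lemma~\ref{Lem.large}(i) and \eqref{aj},
\begin{equation}\label{nonres}
\sum_{j\text{ not resonant for }E}\tau_j(E)\le C .
\end{equation}

By Lemma~\ref{Lem.large}(ii), the set $\mathcal B_n\cap I'\cap\{\Lambda_n\le n/4\}$ is covered by $Cn^{18}$ intervals of radius $2^{-n}$ with centres in this set. By \eqref{measure}, its $\mu$-measure is at most $Cn^{18}2^{-n}\e^{n/2}$, which is summable. The Borel--Cantelli lemma shows that, for $\mu$-almost every $E\in I'$, every sufficiently large resonant index $n$ satisfies $\Lambda_n(E)>n/4$.

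On the other hand, $\Im F(E+i\eps)\to\infty$ almost everywhere for the singular part $\mu_{\rm s}$. At such points $\Lambda_n(E)\to\infty$ by \eqref{measure}, so by \eqref{nonres} there are infinitely many resonant indices.

Let $E$ have both properties. For large $n$, let $n'\ge n$ be the first resonant index. Then \eqref{nonres} gives
$$\Lambda_n(E)\ge\Lambda_{n'}(E)-C\ge n/4-C ,$$
so $E\in\mathcal F$. As $I'$ was arbitrary, the restriction of $\mu_{\rm s}$ to $I$ is carried by $\mathcal E\cup\mathcal F$. This set is finite and does not depend on $f$.

Hence $H$ has no singular continuous spectrum in the interior of $I$, and only finitely many eigenvalues in $I$. Their multiplicities are finite by Lemma~\ref{Lem.apriori}(ii). Since $E_0\notin\T$ was arbitrary and $\T$ is locally finite, (ii)--(iv) follow.

(v) The limiting operator is purely absolutely continuous, because no $\lambda_n$ is constant, and its multiplicity on $I$ is $2N$. It suffices to show that the absolutely continuous part of $H$ has multiplicity $2N$ almost everywhere on $I$. Choose a countable subset of $C_0^\infty(\Omega)$ which separates locally integrable functions. On its span, the form
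$$\mathfrak q_E(f):=\lim_{\eps\downarrow0}\Im(f,(H-E-i\eps)^{-1}f)$$
exists for almost every $E$, and its rank is almost everywhere the multiplicity in question. The Lebesgue measures of the $\mathcal B_n$ are summable. We may therefore assume that $\sup_n\Lambda_n(E)<\infty$ and $E\notin\mathcal E$.

Lemma~\ref{Lem.apriori}(i) holds, with the same proof, for all the coefficients $c_++t(c-c_+)$, $0\le t\le1$. The corresponding operators $X_\eta\to Y_\eta$ are thus semi-Fredholm and have the same index $2N$. Since $E\notin\mathcal E$, the cokernel of $L(c,E)$ is trivial, so $\dim\mathcal N(E)=2N$. It remains to show that $\mathfrak q_E(f)=0$ if and only if $f\perp\mathcal N(E)$.

By Proposition~\ref{Prop.res}, a subsequence of $(H-E-i2^{-n})^{-1}f-(H-E+i2^{-n})^{-1}f$ converges weakly in $X_\eta$. Its limit lies in $\mathcal N(E)$. So $f\perp\mathcal N(E)$ implies $\mathfrak q_E(f)=0$.

Conversely, let $\varphi\in\mathcal N(E)$. At each end, subtract the element of $Z_\pm(E)$ with the same fluxes. The difference decays exponentially at that end by Lemma~\ref{Lem.apriori}(iii). Hence $\|\varphi\|_{\Hs^1(\Omega_t)}$ is bounded in $t$. Apply \eqref{Green} with $\zeta=1-\theta(\eps|s|)$ and $\psi=(H-E-i\eps)^{-1}f$, use \eqref{H1}, and let $\eps\to0$. This gives $|(\varphi,f)|^2\le C\mathfrak q_E(f)$.
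\end{proof}

\section{Curved tubes}\label{Sec.tubes}

\subsection{Geometric preliminaries}

Put $e_1:=\dot p$. The frame in \eqref{tube} satisfies
$$\dot e_1=k^\mu e_\mu,\qquad\dot e_\mu=-k^\mu e_1 .$$
Such a frame exists along every $C^2$ curve \cite{Bishop}. It coincides with the Tang frame of \cite{KT,CDFK} when the latter is defined. The standing hypotheses are as follows.

\begin{Assumption}\label{Ass.basic}
We have $a\|k\|_\infty<1$, and $\mathscr L$ is injective on $\Omega$.
\end{Assumption}

Then $\mathscr L:\Omega\to\Gamma$ is a $C^1$ diffeomorphism, and the induced metric is $\diag(h^2,1,\dots,1)$ with $h:=1-k(s)\cdot u$. Injectivity forces a curvature of class $\Sl$ to decay.

\begin{Lemma}\label{Lem.decay}
If Assumption~\ref{Ass.basic} holds and $k\in\Sl$, then $k(s)\to0$ as $|s|\to\infty$.
\end{Lemma}

\begin{proof}
Otherwise $k(s_n)\to k_\infty\ne0$ along a sequence with $|s_n|\to\infty$. By Lemma~\ref{Lem.smooth}, $k-\tilde k$ and $\partial_s\tilde k$ vanish at infinity. So $k(s_n+\cdot)\to k_\infty$ locally uniformly. After rigid motions, the maps $\mathscr L(s_n+\cdot,\cdot)$ converge locally in $C^1$ to the map $\mathscr L_\infty$ with constant curvature vector $k_\infty$.

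This map is a local diffeomorphism, and it has period $T=2\pi/|k_\infty|$ in $s$. Fix $u\in\omega$. By the inverse function theorem, for large $n$ the point $\mathscr L_\infty(0,u)$ has one preimage near $(0,u)$ and another near $(T,u)$. This contradicts injectivity.
\end{proof}

\subsection{The Laplacian}

Composition with $\mathscr L$ identifies $-\Delta_{\rm D}^\Gamma$ with the operator $H$ of Section~\ref{Sec.straight} whose coefficients are
\begin{equation}\label{coeff}
G=\diag(h^{-1},h,\dots,h),\qquad V=0,\qquad w=h .
\end{equation}
Because the weight is kept in the Hilbert space, no derivative of $k$ appears.

\subsection{Results}

\begin{Theorem}\label{Thm.tubes}
Let $d\ge2$, let $\omega\subset\R^{d-1}$ be bounded, open and connected, and suppose Assumption~\ref{Ass.basic}. If $k\in\Sl$, then statements {\rm(i)--(v)} of Theorem~\ref{Thm} hold for $-\Delta_{\rm D}^\Gamma$.
\end{Theorem}

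\begin{proof}
On the range of $h$, the function $1/h$ agrees with a globally smooth function of $h$. So the coefficients \eqref{coeff} lie in $\Sl$ by Lemma~\ref{Lem.smooth}. They tend to $(1,0,1)$ by Lemma~\ref{Lem.decay}. Now apply Theorem~\ref{Thm.main}.
\end{proof}

This proves Theorem~\ref{Thm}. If $p$ has a Frenet frame with curvatures $\kappa_i$, then $|\dot k|^2=\dot\kappa_1^2+\kappa_1^2\kappa_2^2$. It is therefore sufficient that $\dot\kappa_1$ and $\kappa_1\kappa_2$ be $O(1/|s|)$. This special case already contains \cite[Thm.~3.5]{KT}.

\begin{Remark}[Twisted and helical tubes]\rm
One may use in \eqref{tube} any orthonormal $C^1$ frame with $e_1=\dot p$ and $\dot e_i=\mathcal K_i^{\ j}e_j$. The coefficients are then smooth functions of $\mathcal K(s)$ and $u$. If Assumption~\ref{Ass.basic} holds, $\mathcal K\in\Sl$, and $\mathcal K$ has limits at $\pm\infty$, then Theorem~\ref{Thm.main} applies with the thresholds of the limiting tubes. This covers asymptotically helical tubes, and long-range perturbations of a constant twist. In \cite{BKR} the perturbation of the twist and its derivative are required to be $O(s^{-2})$.
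\end{Remark}

\section{Optimality of the decay rate}\label{Sec.sharp}

\subsection{Preliminaries}

Let $\chi_1,\chi_2$ be real normalised Dirichlet eigenfunctions of $\omega$ for $\nu_1,\nu_2$. In this section we assume
\begin{equation}\label{dipole}
\nu_2<\nu_3\qquad\text{and}\qquad\int_\omega u\,\chi_1\chi_2\,du\ne0 .
\end{equation}
This holds for an interval and, in every dimension, for a box with a unique longest side. Choose a unit vector $\mathbf n$ so that, with $\hat u:=\mathbf n\cdot u$, the numbers $\mu_{jl}:=\int\hat u\chi_j\chi_l$ satisfy $\mu_{12}\ne0$.

We take $k=\kappa\mathbf n$, so that $h=1-\kappa\hat u$. All functions $\kappa$ below are smooth and even, vanish on $[-1,1]$, and satisfy
$$\|\kappa\|_*:=\sup_s|\kappa(s)|+\sup_s\Big|\int_0^s\kappa\Big|\le\delta_1$$
for a small fixed $\delta_1$. The frame is a rotation through the angle $\int_0^s\kappa$. Hence $\|D\mathscr L-1\|<1$ on the convex set $\R\times\{|u|\le a\}$, and Assumption~\ref{Ass.basic} holds.

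Let $I$ be a small compact interval about a point $E_0\in(\nu_2,\nu_3)$. We now write $\xi_j(E):=(E-\nu_j)^{1/2}$ and $\Xi:=\diag(\xi_1,\xi_2)$. We use the map $S$ of Section~\ref{Sec.prop} with $c_+=(1,0,1)$ and $N=M=2$. For $\ell$ we take fixed real functions, with $f_1,f_2$ even and $f_3,f_4$ odd in $s$, such that $\ell$ is injective on the span of the four modes. Since $\delta_1$ is small, $S$ is defined for the coefficients $c$ in \eqref{coeff}. Put
$$\psi=\psi_E^\kappa:=S(c,E)(1,0,0,0),\qquad E\in I.$$
By uniqueness, $\psi$ is real and even in $s$, and $(f_1,\psi)=1$. We call $\int h\psi^2$, taken over a range of $s$, the \emph{mass} on that range. The mass on $s>0$ is denoted by $\mass(\kappa,E)$.

For $j=1,2$ define
$$x_j:=\int_\omega\chi_j\psi\,du,\qquad p_j:=\int_\omega\chi_jh^{-1}\psi_{,1}\,du,\qquad z_j:=\xi_j^{1/2}x_j-i\xi_j^{-1/2}p_j .$$
The \emph{amplitude} of $\psi$ is $v(t):=\e^{-i\Xi t}z(t)\in\C^2$. The weak equation gives
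\begin{equation}\label{xp}
\dot x_j=p_j-\kappa\int_\omega\hat u\chi_jh^{-1}\psi_{,1},\qquad\dot p_j=-\xi_j^2x_j-\kappa\int_\omega\hat u\,(\nabla\chi_j\cdot\nabla_u\psi-E\chi_j\psi).
\end{equation}
In particular, $v$ is constant on any interval where $\kappa=0$. Put $\bar\kappa(t):=\sup_s\e^{-\eta|s-t|}|\kappa(s)|$.

\begin{Lemma}\label{Lem.amp}
The following hold uniformly in $\kappa$ and $E\in I$.
\begin{itemize}
\item[\rm(i)] In $\Hs^1(\Omega_t)$, the function $\psi$ differs by at most $C\bar\kappa(t)|v(t)|$ from the free solution $\sum_j\xi_j^{-1/2}\Re(v_j(t)\e^{i\xi_js})\chi_j$.
\item[\rm(ii)] With $\alpha_{jl}^\pm:=\mu_{jl}(\xi_j\pm\xi_l)^2/(4\sqrt{\xi_j\xi_l})$, one has
\begin{equation}\label{zdot}
\dot z_j=i\xi_jz_j-i\kappa\sum_{l=1}^2(\alpha_{jl}^+z_l+\alpha_{jl}^-\bar z_l)+r_j,
\end{equation}
where $\int_t^{t+1}|r_j|\le C\bar\kappa(t)\,|v(t)|\sup_{[t,t+1]}|\kappa|$.
\item[\rm(iii)] Let $T\ge1$ and $0\le t\le T$. A change of $\kappa$ outside $[-2T,2T]$ changes $v(t)$, and $\psi$ in $\Hs^1(\Omega_t)$, by at most $C\e^{-\eta T}|v(t)|$. For fixed $T$, both are Lipschitz in $E$.
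\end{itemize}
\end{Lemma}

\begin{proof}
(i) Write $\psi(\cdot+t)=S(c(\cdot+t),E)y$. By \eqref{memory}, this differs from the free solution $S(c_+,E)y$ by $O(\bar\kappa(t)|y|)$ in $\Hs^1(\Omega_0)$. By \eqref{xp}, the associated functions $z$ differ by the same amount in $\Hs^1((-1,1))$, and hence pointwise. For the free solution, $|z|$ is comparable to $|y|$. As $\delta_1$ is small, $|v(t)|$ is comparable to $|y|$, and (i) follows.

(ii) Test the equation for $\chi_j$ with $\hat u\chi_l$ and symmetrise in $j,l$. This gives
$$\int_\omega\hat u\,(\nabla\chi_j\cdot\nabla\chi_l-E\chi_j\chi_l)=-\tfrac12(\xi_j^2+\xi_l^2)\mu_{jl}.$$
Insert (i) into \eqref{xp}. Up to errors of the stated size,
$$\dot x_j=p_j-\kappa\sum_l\mu_{jl}p_l,\qquad\dot p_j=-\xi_j^2x_j+\tfrac12\kappa\sum_l(\xi_j^2+\xi_l^2)\mu_{jl}x_l .$$
In terms of $z$, this is \eqref{zdot}.

(iii) The proof of (i) shows that $\|\psi(\cdot+t)\|_{X_\eta}\le C|v(t)|$. Since $(f_1,\psi)=1$, we get $|v(t)|\ge C^{-1}\e^{-\eta t}$. By \eqref{memory} with $j=3$, the change in $\psi$ is $O(\e^{-6\eta T})$ in $X_{4\eta}$, hence $O(\e^{-2\eta T})$ in $\Hs^1(\Omega_t)$. By \eqref{xp}, the same bound holds for $v(t)$. The last claim follows from the holomorphy of $S$ and from \eqref{xp}.
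\end{proof}

Note that $\alpha_{jj}^-=0$. This is why two open modes are needed.

Equip $\C^2=\R^4$ with the symplectic form $\{v,\tilde v\}:=\Im\langle v,\tilde v\rangle$, and let $\Sp$ be its symplectic group. Let $\psi,\tilde\psi$ be the solutions at energies $E$ and $E+\eps$, with amplitudes $v,\tilde v$. Put $W:=(v,\tilde v)$ and $\{W\}:=\{v,\tilde v\}$. Since the solutions are even, Green's formula reads
$$\int_\omega h^{-1}(\psi_{,1}\tilde\psi-\psi\tilde\psi_{,1})(s,u)\,du=\eps\int_0^s\!\!\int_\omega h\psi\tilde\psi.$$
Averaging over $s\in(T-1,T)$ and using Lemma~\ref{Lem.amp}(i), we find, for $T\ge1$,
\begin{equation}\label{Wronskian}
\{W(T)\}=\eps\int_0^T\!\!\int_\omega h\psi\tilde\psi+O\big((\bar\kappa(T)+\eps T)|W(T)|^2\big).
\end{equation}

\subsection{Pulses}

An oscillating piece of curvature can apply any prescribed symplectic map to the amplitude at one energy, while leaving distant energies almost unaffected.

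\begin{Lemma}\label{Lem.pulse}
For every $g\in\Sp$ there are $b_\pm\in C_0^\infty((\frac13,\frac23);\C)$ and a constant $C_g$ with the following property. Let $E\in I$ and $D\ge3$, and suppose that on $[T,T+D]$
\begin{equation}\label{pulse}
\kappa(t)=\frac2D\Re\sum_\pm b_\pm\Big(\frac{t-T}D\Big)\e^{i(\xi_1(E)\pm\xi_2(E))t}.
\end{equation}
Let $v$ be the amplitude at an energy $E'\in I$, and put $\hat v(t):=\e^{i(\Xi(E')-\Xi(E))t}v(t)$. Then $|v|\le C_g|v(T)|$ on $[T,T+D]$, and
\begin{align}
|\hat v(T+D)-g\hat v(T)|&\le C_g\big(D^{-1}+D|E-E'|\big)|v(T)|,\label{near}\\
|v(T+D)-v(T)|&\le C_g\big(D|E-E'|\big)^{-1}|v(T)|\qquad(E'\ne E).\label{far}
\end{align}
\end{Lemma}

\begin{proof}
Consider the following system on $0\le x\le1$:
\begin{equation}\label{averaged}
v_1'=-i(\alpha_{12}^+b_-v_2+\alpha_{12}^-b_+\bar v_2),\qquad v_2'=-i(\alpha_{12}^+\bar b_-v_1+\alpha_{12}^-b_+\bar v_1).
\end{equation}
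The Lie algebra of $\Sp$ consists of the maps $v\mapsto Av+B\bar v$ with $A^*=-A$ and $B^{\mathsf T}=B$. Both $\alpha^\pm_{12}$ are non-zero. The terms with $b_-$ generate $\mathfrak{su}(2)$. The terms with $b_+$ give all off-diagonal symmetric $B$, and their commutators with $\mathfrak{su}(2)$ give the diagonal $B$. The commutator of $v\mapsto\bar v$ and $v\mapsto i\bar v$ is $-2i$. So the right-hand sides of \eqref{averaged} generate the whole algebra.

As $\Sp$ is connected, $g$ is a finite product of exponentials of such right-hand sides. Taking for $b_\pm$ suitable sums of bumps with disjoint supports, we can make $g$ the time-one map of \eqref{averaged}. We choose the products $\alpha_{12}^\mp b_\pm$ independently of $E$. Thus $b_\pm$ depends on $E$ only through a constant factor, which is bounded on $I$.

The bound on $|v|$ follows from \eqref{xp}, Lemma~\ref{Lem.amp}(i) and Gronwall's inequality. Within distance $1$ of the support of \eqref{pulse} we have $\bar\kappa\le C_g/D$, whatever $\kappa$ is outside $[T,T+D]$. So the remainder in \eqref{zdot} has total integral at most $C_gD^{-1}|v(T)|$.

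Let $E'=E$, and write \eqref{zdot} in terms of $v$. The non-oscillating terms are exactly \eqref{averaged}, with $x=(t-T)/D$. The other terms have frequencies bounded away from zero, so their coefficients have primitives of size $O(1/D)$. Integration by parts and Gronwall's inequality give \eqref{near}. For general $E'$, the function $\hat v$ satisfies the same equation with an additional term $O(|E-E'|\,|v|)$. This gives \eqref{near} in full.

Finally, the functions $\xi_1+\xi_2$ and $\xi_1-\xi_2$ are positive, have non-vanishing derivatives, and have disjoint ranges on $I$. Hence every frequency in the equation for $v$ at energy $E'$ has modulus at least $|E-E'|/C$. Integration by parts gives \eqref{far}.
\end{proof}

We call \eqref{pulse} the \emph{pulse} $g$ tuned to $E$, and $[T,T+D]$ its \emph{slot}. The pulse, each of its derivatives, and its primitive vanishing at $T$ are all $O(1/D)$.

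If $\{W\}=0$, the two vectors of $W$ lie in a Lagrangian plane, on which some $g\in\Sp$ acts as multiplication by $1/10$. By compactness of the unit sphere, there are a finite set $\mathcal G\subset\Sp$ and $\gamma_0>0$ such that
\begin{equation}\label{squeeze}
|\{W\}|\le\gamma_0|W|^2\quad\Longrightarrow\quad|gW|\le|W|/8\quad\text{for some }g\in\mathcal G .
\end{equation}
Here $g$ acts on both vectors of $W$. The implication applies in particular to a single vector, regarded as $W=(v,0)$.

\subsection{Splitting of eigenvalues}

Let $\mathcal P$ be a finite subset of the interior of $I$. We call $(\kappa,\mathcal P)$ a \emph{trap} if
\begin{itemize}
\item $\|\kappa\|_*<\delta_1$ and $\kappa=O(1/|s|)$;
\item $\kappa$ vanishes on $[T,2T]$ for some arbitrarily large $T$;
\item the amplitude at each $E\in\mathcal P$ is $O(1/t)$.
\end{itemize}
By Lemma~\ref{Lem.amp}(i), the points of $\mathcal P$ are then eigenvalues. Fix a positive function $\beta$ tending to infinity.

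\begin{Proposition}\label{Prop.split}
Let $(\kappa,\mathcal P)$ be a trap, $\mathcal P_0\subset\mathcal P$, and $E_*\notin\mathcal P$ an interior point of $I$. Let $\delta>0$ and $q\in\mathbb N$. Then there are $T_0>1/\delta$, $\eps\in(0,\delta)$ and a trap $(\kappa^*,\mathcal P^*)$, with $\mathcal P^*=\mathcal P\cup(\mathcal P_0+\eps)\cup\{E_*\}$, such that
\begin{itemize}
\item[\rm(i)] $\kappa^*=\kappa$ on $[0,T_0]$, and $|\partial_s^j\kappa^*(s)|\le\beta(s)/s$ for $s\ge T_0$ and $0\le j\le q$;
\item[\rm(ii)] $\mass(\kappa^*,E)\le\mass(\kappa,E)+\delta$ for $E\in\mathcal P\setminus\mathcal P_0$;
\item[\rm(iii)] $\mass(\kappa^*,E)$ and $\mass(\kappa^*,E+\eps)$ are at most $2\mass(\kappa,E)+\delta$ for $E\in\mathcal P_0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Call the points of $\mathcal P\setminus\mathcal P_0$ \emph{singles}, and the sets $\{E,E+\eps\}$ with $E\in\mathcal P_0$ \emph{pairs}. Let $r:=|\mathcal P|+|\mathcal P_0|+1$. Constants $C$ may depend on the given trap, but not on the parameters chosen below. Take $T_0$ large with $\kappa=0$ on $[T_0,2T_0]$, and then $\eps$ small.

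We keep $\kappa$ on $[0,T_0]$ and build $\kappa^*$ from left to right, extending it evenly. The estimates at each stage hold however the construction is continued afterwards.

A \emph{round} occupies an interval $[T,4T]$. We put $\kappa^*=0$ on $[T,2T]$, divide $[2T,4T]$ into $r$ equal slots, and give each single or pair its own slot. We compute its amplitude $W(T)$ for the curvature built so far, continued by zero. If the hypothesis of \eqref{squeeze} holds, the slot receives the corresponding pulse $g\in\mathcal G$, tuned to $E$. All other slots stay empty. By Lemma~\ref{Lem.amp}(iii), the computed $W(T)$ equals the true one up to a relative error $C\e^{-\eta T}$.

\emph{Step 1: contraction.} Perform rounds from $T_0$ up to $T_1=4^nT_0\in[\eps^{-2/3},4\eps^{-2/3})$. By Lemma~\ref{Lem.pulse}, the relative errors in a round are at most $C(T^{-1}+\eps T)$, which is small. Each single therefore satisfies $|v(4T)|\le|v(T)|/4$. So $|v(t)|\le C/t$ on $[T_0,T_1]$.

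For a pair, either $|W(4T)|\le|W(T)|/4$, or
$$|W(4T)|\le2|W(T)|\qquad\text{and}\qquad|\{W(T)\}|\ge\tfrac12\gamma_0|W(T)|^2.$$
Suppose that both masses on $[0,T]$ are at most $\mass(\kappa,E)+1$. This is true at $T_0$ by Lemma~\ref{Lem.amp}(iii). Since $\bar\kappa^*(T)\le C/T$, formula \eqref{Wronskian} gives $|W(T)|^2\le C\eps$ in the second case. In either case,
$$|W(4T)|^2\le\max\{|W(T)|^2/16,\ C\eps\}.$$
So $|W(t)|^2\le C(t^{-2}+\eps)$ up to $4T$, and the mass gained since $T_0$ is at most $C(T_0^{-1}+\eps^{1/3})$. The supposition therefore persists up to $T_1$.

Consequently, for small $\eps$, the integrals of $h\psi^2$, $h\tilde\psi^2$ and $h\psi\tilde\psi$ over $0<s<T_1$ all equal $\mass(\kappa,E)+O(1/T_0)$. The same holds for the mass of a single. At $T_1$ we have $|W|^2\le C\eps$ for pairs and $|v|^2\le C\eps^{4/3}$ for singles.

Now fix $T_0$. Let $\eps\to0$ along a sequence such that, for each pair, the computed value of $\eps^{-1/2}W(T_1)$ converges to some $W_0$. By \eqref{Wronskian},
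$$m_0:=\{W_0\}=\mass(\kappa,E)+O(1/T_0)>0 .$$

\emph{Step 2: separation.} This step occupies $[T_1,T_2]$, where $T_2:=R/\eps$ and $R>1$ is a constant fixed in Step~3, depending only on the given trap. Let $x,\tau>0$ be small and $\mathbf e:=(1,0)\in\C^2$. For each pair put
$$\alpha:=\frac x{2\xi_1(E)},\qquad A:=\Big(\frac{m_0}{\sin\alpha}\Big)^{1/2}.$$
Then $\{A\mathbf e,-A\e^{-i\alpha}\mathbf e\}=m_0\ne0$. So there is $g_1\in\Sp$ with $g_1W_0=(A\mathbf e,-A\e^{-i\alpha}\mathbf e)$. Choose also $g_2\in\Sp$ with $g_2\mathbf e=\tau\mathbf e$.

Let $\vartheta>0$ be small. Place the pulses $g_1$ of the various pairs in consecutive slots of length $\vartheta/\eps$, starting at $\vartheta/\eps$. Place the pulses $g_2$ in consecutive slots of the same length, starting at $x/\eps$. Put $\kappa^*=0$ on the rest of $[T_1,T_2]$; for small $\eps$ this includes $[T_1,2T_1]$.

Write $o(1)$ for quantities which vanish when first $\eps\to0$ and then $\vartheta\to0$. For a pair put
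$$\hat W(t):=\eps^{-1/2}\big(v(t),\ \e^{i(\Xi(E+\eps)-\Xi(E))t}\,\tilde v(t)\big).$$
By Lemma~\ref{Lem.pulse}, $\hat W$ stays bounded in this limit. The pair's own pulses act on it as $g_1$ and $g_2$ up to $o(1)$, and the other pulses change it by $o(1)$. Between the two groups of slots the amplitudes are constant. Since $\xi_1'=1/(2\xi_1)$, we have there
$$\hat W(t)=\big(A\mathbf e,\,-A\e^{i(\eps t/2\xi_1-\alpha)}\mathbf e\big)+o(1).$$
At $t=x/\eps$ this is $(A\mathbf e,-A\mathbf e)+o(1)$. So after the second group of slots, $|\hat W|^2=2\tau^2A^2+o(1)$.

A free solution has mean mass $\sum_j|v_j|^2/(2\xi_j)$ per unit length. By Lemma~\ref{Lem.amp}(i), the mass of either member of the pair on $[T_1,T_2]$ is thus at most
\begin{equation}\label{gain}
\frac{A^2x}{2\xi_1}+C\tau^2A^2R+o(1)=m_0\frac\alpha{\sin\alpha}+C\tau^2A^2R+o(1).
\end{equation}
Moreover $T_2|W(T_2)|^2=2\tau^2A^2R+o(1)$. For a single, both the mass on $[T_1,T_2]$ and $T_2|v(T_2)|^2$ are $O(\eps^{1/3})$.

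\emph{Step 3: capture.} From $T_2$ on, perform rounds indefinitely, treating all $r$ points of $\mathcal P^*$ as singles. These points are $\eps$-separated, and the slots have length at least $2R/(r\eps)$. By Lemma~\ref{Lem.pulse}, the relative error in a round is at most $C/R$. Fix $R$ so large that $|v(4T)|\le|v(T)|/4$ in each round. Then $|v(t)|\le C|v(T_2)|T_2/t$ for $t\ge T_2$, and the mass beyond $T_2$ is at most $CT_2|v(T_2)|^2$.

\emph{Step 4: the parameters.} Choose $T_0$ large, and then $x$, $\tau$, $\vartheta$, $\eps$ small, in this order. Since $\alpha/\sin\alpha\to1$ as $x\to0$, adding the masses from Steps 1--3 gives (ii) and (iii).

In the rounds, $|\partial_s^j\kappa^*|\le C_j/s$ with $C_j$ independent of $T_0$. In Step~2 such a bound holds with constants independent of $\eps$, and the pulses lie in $s\ge\vartheta/\eps$. As $\beta\to\infty$, this gives (i). Finally, the new pulses add at most $C/T_0+o(1)$ to $\|\kappa\|_*$. So $(\kappa^*,\mathcal P^*)$ is a trap.
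\end{proof}

\subsection{Results}

\begin{Theorem}\label{Thm.sharp.d}
Let $d\ge2$, let $\omega$ satisfy \eqref{dipole}, and let $\beta>0$ tend to infinity. There is a tube satisfying Assumption~\ref{Ass.basic}, with smooth curvature vector, such that
$$k^{(m)}(s)=O\big(\beta(|s|)/|s|\big)\qquad\text{for all }m\ge0,$$
the singular continuous spectrum of $-\Delta_{\rm D}^\Gamma$ is not empty, and its eigenvalues are dense in a subinterval of $(\nu_2,\nu_3)$.
\end{Theorem}

\begin{proof}
We may assume $\beta(s)\le\sqrt s$ for large $s$. Proposition~\ref{Prop.split}, applied to the trap $(0,\varnothing)$, gives a trap $(\kappa_0,\mathcal C_0)$ with $\mathcal C_0=\{E_0\}$.

We then apply the proposition repeatedly. At the $n$th step take $\mathcal P_0=\mathcal C_{n-1}$, $q=n$ and $\delta\le2^{-n}$. This produces $\kappa_n$, $\eps_n$ and $T_0^{(n)}$, and we put $\mathcal C_n:=\mathcal C_{n-1}\cup(\mathcal C_{n-1}+\eps_n)$. We take $\delta$ so small that $\eps_n<\eps_{n-1}/3$ and $T_0^{(n)}>T_0^{(n-1)}$. We choose the additional energies $E_*^{(n)}$ to be dense in $I$; they are never split.

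By Proposition~\ref{Prop.split}(i), the $\kappa_n$ stabilise on compact sets and converge uniformly. Their limit $\kappa$ is smooth, satisfies $\|\kappa\|_*\le\delta_1$, and obeys $|\kappa^{(m)}(s)|\le\beta(s)/s$ for $s\ge T_0^{(m+1)}$.

Let $E$ be one of the $E_*^{(n)}$. By Proposition~\ref{Prop.split}(ii), the masses $\mass(\kappa_i,E)$, $i\ge n$, are bounded. By \eqref{memory} and Fatou's lemma, $\psi_E^\kappa\in L^2$. By Caccioppoli's inequality it lies in $\Hs^1_0(\Omega)$. So $E$ is an eigenvalue.

Let $\mu_n$ and $\mu$ be the spectral measures of $f_1$ for $\kappa_n$ and $\kappa$. The coefficients converge uniformly, so $L(\cdot,z)^{-1}$ converges in norm for non-real $z$. Hence $\mu_n\to\mu$ weakly. By Proposition~\ref{Prop.split}(iii), $\mass(\kappa_n,E)\le C2^n$ for $E\in\mathcal C_n$. Since $(f_1,\psi)=1$,
$$\mu_n(\{E\})\ge\frac1{2\mass(\kappa_n,E)}\ge C^{-1}2^{-n},\qquad E\in\mathcal C_n .$$
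The set $\mathcal C_n$ consists of the $2^n$ points $E_0+\sum_{i\le n}\sigma_i\eps_i$ with $\sigma_i\in\{0,1\}$. The uniform probability measures on these sets converge weakly to a measure $\mu_*$ which has no atoms and is carried by a Cantor set of zero length. Passing to the limit gives $\mu\ge C^{-1}\mu_*$. So $\mu$ has a non-zero singular continuous part.
\end{proof}

Theorem~\ref{Thm.sharp} follows, since a countable set which is dense in an interval is not closed. The rate in Theorem~\ref{Thm.tubes} is thus optimal in every dimension. We have not proved optimality for the individual cross-sections which violate \eqref{dipole}.

\section{Curved strips on surfaces}\label{Sec.strips}

Let $\Gamma$ be the strip of half-width $a$ about a curve of geodesic curvature $\kappa$, in a surface of Gauss curvature $K$. Assume that Fermi coordinates identify $\Gamma$ diffeomorphically with $\R\times(-a,a)$. The metric is then $\diag(h^2,1)$, where
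$$h_{,22}+Kh=0,\qquad h(\cdot,0)=1,\qquad h_{,2}(\cdot,0)=-\kappa ;$$
see \cite[Sec.~4]{KT}. The Dirichlet Laplacian again has the coefficients \eqref{coeff}. Lemma~\ref{Lem.smooth} and Theorem~\ref{Thm.main} give the following result.

\begin{Theorem}
Suppose that $C^{-1}\le h\le C$, that $h\in\Sl$, and that $h(s,\cdot)$ converges uniformly as $s\to\pm\infty$. Then the conclusions of Theorem~\ref{Thm.main} hold for $-\Delta_{\rm D}^\Gamma$.
\end{Theorem}

In \cite[Thm.~4.2]{KT}, the limit of $h$ is $1$ and conditions are imposed on several of its derivatives. Here the limits are arbitrary, and one bound $\partial_s^mh=O(1/|s|)$ with $m\ge1$ suffices. In the hyperbolic plane, for instance, $h=\cosh u-\kappa\sinh u$. The theorem applies there whenever $\|\kappa\|_\infty\tanh a<1$, $\kappa\in\Sl$, and $\kappa$ has limits at $\pm\infty$.

\end{document}
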